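# The level-two higher equations of motion in Liouville theory: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the bulk and boundary higher equations of motion at level two by one short argument: we Taylor-expand one step of the Liouville semigroup in the zero mode and sum a geometric series. Baverez and Wu also assert that the (2,1) singular state vanishes for γ > √2. We show that this clause is false. In the bulk we prove the correct statement: Zamolodchikov's formula continues to hold in that range.

## 1. Introduction

### Previous results

The higher equations of motion were predicted by Al. Zamolodchikov [Z] in the bulk and by Belavin and Belavin [BB] on the boundary. For correlation functions, Ang [A] proved the boundary BPZ equations, Cerclé [C] derived the level-two boundary equations from Ward identities, and Aleshkin and Remy [AR] studied bulk cases.

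The only proof I know of the level-two equations as identities between states is due to Baverez and Wu [BW, Theorems 1.1 and 1.2]. They identify the singular state with a residue of the Poisson operator. To compute it they use:

- singular integrals with up to three extra insertions, controlled by fusion estimates;
- repeated integration by parts and symmetrisation;
- Selberg and Dotsenko–Fateev integrals;
- results of the companion paper [BW2].

### Statements

Fix $\gamma\in(0,2)$ and $\mu,\mu_L,\mu_R>0$. Put
$$Q=\tfrac\gamma2+\tfrac2\gamma,\qquad \kappa=\tfrac{\gamma^2}4,\qquad p=\tfrac4{\gamma^2},\qquad \ell(x)=\tfrac{\Gamma(x)}{\Gamma(1-x)},\qquad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big),$$
and $\alpha_{r,s}=(1-r)\frac\gamma2+(1-s)\frac2\gamma$. Thus $\alpha_{1,2}=-2/\gamma$, $\alpha_{2,1}=-\gamma/2$, and
$$\alpha_{-1,2}=\alpha_{1,2}+\gamma,\qquad \alpha_{-2,1}=\alpha_{2,1}+2\gamma,\qquad \alpha_{2,-1}=\alpha_{2,1}+p\gamma=2Q-\alpha_{-2,1}.$$

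Let $\Psi_\alpha$ be the primary state and $\Psi'_\alpha=\partial_\alpha\Psi_\alpha$. Let $S_\alpha=\alpha^2L_{-2}+L_{-1}^2$, and define $\tilde S_\alpha$ likewise with the second Virasoro algebra. Section 2 recalls the definitions.

**Theorem A (bulk).** *In the weighted form domain $e^{-\beta c}\mathcal D(\mathcal Q)$ of the Hamiltonian,*
$$S_{\alpha_{1,2}}\tilde S_{\alpha_{1,2}}\Psi'_{\alpha_{1,2}}=\frac{8\pi\mu}{\gamma^3}(1-\kappa)^2\,\Psi_{\alpha_{-1,2}},\tag{1.1}$$
*and, for every $\gamma\ne\sqrt2$,*
$$S_{\alpha_{2,1}}\tilde S_{\alpha_{2,1}}\Psi'_{\alpha_{2,1}}=-\frac{\gamma^5}{32}\big(\pi\mu\ell(\kappa)\big)^2\ell(1-2\kappa)\,\Psi_{\alpha_{-2,1}}.\tag{1.2}$$
*For $\gamma>\sqrt2$, where $\Psi_{\alpha_{-2,1}}$ is defined by analytic continuation, both sides of (1.2) equal*
$$\frac2\gamma(1-\kappa)^2\,\frac{(\pi\mu\ell(\kappa))^p}{\ell(p)}\,\Psi_{\alpha_{2,-1}}\ne0.\tag{1.3}$$

In the boundary theory, let $\Phi(\alpha)$ be the singular state, written $\Phi_\alpha(\mathbf S^0_{2Q-\alpha}\mathbf 1)$ in [BW]. There $\Psi_\alpha$ denotes the boundary primary state.

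**Theorem B (boundary).** *The following hold in the weighted Hilbert space $e^{-\beta c}\mathcal H$, locally in $\alpha$, for any $\beta>\frac12(Q-\operatorname{Re}\alpha)$.*

1. *$\Phi$ extends holomorphically to a neighbourhood of $(-\infty,\alpha_{2,1})$, and*
$$\Phi(\alpha_{1,2})=p(1-\kappa)(\mu_L+\mu_R)\Psi_{\alpha_{-1,2}}.$$
2. *If $\gamma<\sqrt2$, it also extends across $\alpha_{2,1}$, and*
$$\Phi(\alpha_{2,1})=\kappa\big(\mu_L^2-2\mu_L\mu_R\cos\pi\kappa+\mu_R^2-\mu\sin\pi\kappa\big)\,\ell(\kappa)\Gamma(1-2\kappa)\,\Psi_{\alpha_{-2,1}}.$$
3. *If $\gamma>\sqrt2$ and $\mu/(\mu_L^2+\mu_R^2)$ is small enough, then $\Phi(\alpha)\not\to0$ as $\alpha\uparrow\alpha_{2,1}$.*

### What is new

**A simpler proof.** Sections 3 and 4 prove all four nonzero formulas of [BW] together, using none of the ingredients listed above. The estimates are Hölder's inequality, moment bounds for multiplicative chaos, and hypercontractivity. The constants come from beta integrals.

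**A correction.** For $\gamma>\sqrt2$, [BW] states that both (2,1) states are zero. By (1.3) and Theorem B(3), this clause is false. The faulty step is in [BW, §2.4.2], where a bound containing $|w_1-w_2|^{-\gamma^2}$ is integrated over pairs of points in an annulus. That factor is not integrable when $\gamma^2\ge2$. The same problem occurs with $|x_1-x_2|^{-\gamma^2/2}$ in §3.4.2.

**What is not proved.** The (2,1) equation at $\gamma=\sqrt2$ is left open, as in [BW]. In the boundary theory with $\gamma\ge\sqrt2$, I neither continue $\Phi$ across $\alpha_{2,1}$ nor compute its limit there.

The residue viewpoint is from [BW], and the construction of states as long-time limits is from [GKRV]. The interpretation of these equations as resonances appears in physics in [L].

## 2. Setting and inputs

Set $d=2$ in the bulk, $d=1$ on the boundary, and $\sigma=d/2$.

**The field.** In the bulk, $X$ is the centred Gaussian field on the unit disc $D$ with covariance $-\log|z-w|$. On the boundary, $D$ is the upper half-disc and the covariance is $-\log|z-w|-\log|z-\bar w|$. Write
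$$X(e^{-t+i\vartheta})=B_t+\varphi^t(\vartheta),\qquad \varphi^t(\vartheta)=2\operatorname{Re}\sum_{n\ge1}\varphi^t_ne^{in\vartheta},\qquad\varphi=\varphi^0 .$$
Here $B$ is a Brownian motion with $\mathbb EB_t^2=t/\sigma$. The modes $\varphi_n^t$ are stationary Ornstein–Uhlenbeck processes of rate $n$ and variance $1/(2n)$, independent of each other and of $B$. They are complex in the bulk and real on the boundary.

Let $O_t$ be the semigroup of $\varphi^t$, and let $\mathbb E_\varphi$ denote conditioning on $\varphi$. States are functions of $(c,\varphi)$, and $\mathcal H=L^2(dc\otimes\mathbb P)$.

**The potential.** Colons denote Wick exponentials. Let $\Lambda_t=\{x\in\mathbb R^d:e^{-t}<|x|<1\}$. Let $m=\mu$ in the bulk and $m=\mu_L1_{x<0}+\mu_R1_{x>0}$ on the boundary. Put
$$Y_t^\alpha=\int_{\Lambda_t}m(x)|x|^{-\sigma\gamma\alpha}:\!e^{\sigma\gamma X(x)}\!:dx .$$
In the bulk put $A_t^\alpha=0$. On the boundary put
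$$A_t^\alpha=\mu\int_{D\cap\{|z|>e^{-t}\}}|z|^{-\gamma\alpha}M(dz),\qquad M(dz)=(2\operatorname{Im}z)^{-\gamma^2/2}:\!e^{\gamma X(z)}\!:d^2z .$$
Finally, put
$$\lambda=e^{\sigma\gamma c},\qquad V_t^\alpha=\lambda Y_t^\alpha+\lambda^2A_t^\alpha,\qquad e_\alpha(c)=e^{\sigma(\alpha-Q)c}.$$
Note that $e_{\alpha+s\gamma}=\lambda^se_\alpha$.

**The semigroup.** The Liouville semigroup is
$$T_tf(c,\varphi)=e^{-\sigma Q^2t/2}\,\mathbb E_\varphi\big[f(c+B_t,\varphi^t)e^{-V_t^Q}\big].\tag{2.1}$$
For real $a$, Girsanov's theorem gives
$$T_t(e_af)=e^{-d\Delta_at}\,e_a\,\mathbb E_\varphi\big[f(c+B_t+(a-Q)t,\varphi^t)\,e^{-V_t^a}\big].\tag{2.2}$$
For $a<Q$, the primary state is
$$\Psi_a=e_a\,\mathbb E_\varphi[e^{-V_\infty^a}]=\lim_{t\to\infty}e^{d\Delta_at}T_te_a .\tag{2.3}$$
Let $\|\cdot\|_q$ be the $L^q(\mathbb P)$ norm, and set $\|f\|_{a,q}=\sup_c\|f(c,\cdot)\|_q/e_a(c)$. Since $V\ge0$ and $B$ is independent of $(\varphi^t)$, (2.2) yields
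$$\|T_tf\|_{a,q}\le e^{-d\Delta_at}\|f\|_{a,q}\qquad(q\ge1).\tag{2.4}$$

**The singular states.** For a polynomial $g$ with $O_tg=e^{-Nt}g$, the Poisson operator is defined for very negative $\alpha$ by
$$\mathcal P_\alpha(g)=\lim_{t\to\infty}e^{(d\Delta_\alpha+N)t}T_t(e_\alpha g).$$
Let $b_n=n\varphi_n-\frac12\partial_{\bar\varphi_n}$ be the creation operators, with the real derivative on the boundary. The free-field Virasoro generators satisfy
$$L^0_{-2}1=\big((\alpha+Q)b_2-b_1^2\big)1,\qquad (L^0_{-1})^21=\big(\alpha^2b_1^2+\alpha b_2\big)1 .$$
Hence $S^0_\alpha1=P(\alpha)b_21=2P(\alpha)\varphi_2$, where
$$P(\alpha)=\alpha(\alpha-\alpha_{1,2})(\alpha-\alpha_{2,1}),\qquad P'(\alpha_{1,2})=p(1-\kappa),\qquad P'(\alpha_{2,1})=-(1-\kappa).$$
In the bulk, $S^0_\alpha\tilde S^0_\alpha1=P(\alpha)^2b_2\tilde b_21=P(\alpha)^2(4|\varphi_2|^2-1)$. So we define
$$\chi=4|\varphi_2|^2-1\ \ \text{(bulk)},\qquad\chi=2\varphi_2\ \ \text{(boundary)},\qquad U_\alpha=\mathcal P_\alpha(\chi).$$
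In both cases $O_t\chi=e^{-2dt}\chi$. On the boundary, $\Phi(\alpha)=P(\alpha)U_\alpha$ by definition.

We use the following known facts.

**(F1) Moments** [RV14, DKRV, HRV, H]. The variable $W_t=Y_t^Q+(A_t^Q)^{1/2}$ lies in $L^q$ for all $q<p$. For $t>0$, $Y_t^Q$ has all negative moments. For $a<Q$, $V^a_\infty<\infty$ almost surely, so $\Psi_a>0$.

**(F2) Hypercontractivity** [N]. For $1<q,q'<\infty$ and large $t$, $O_t$ is a contraction from $L^q$ to $L^{q'}$. Consequently
$$\|O_tg-\mathbb Eg\|_q\le C_qe^{-dt}\|g\|_q,\tag{2.5}$$
provided, in the bulk, that $g$ is rotation invariant. For $q=2$ this is the spectral gap, since invariant functions are orthogonal to $\varphi_1$ and $\bar\varphi_1$. Hypercontractivity transfers it to other $q$.

**(F3) Bulk Virasoro structure** [GKRV, Proposition 7.2], [BGKRV, Theorems 1.1 and 1.2]. This is the framework in which Theorem A is stated. The state $\Psi_\alpha$ and its descendants are entire in $\alpha$, with values in weighted form domains. The generators are bounded from these domains to the corresponding weighted duals, so they commute with $\partial_\alpha$. The two Virasoro families commute on descendants.

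For very negative $\alpha$, each descendant is the Poisson image of the corresponding free descendant. In particular,
$$S_\alpha\Psi_\alpha=2P(\alpha)\mathcal P_\alpha(\varphi_2),\qquad S_\alpha\tilde S_\alpha\Psi_\alpha=P(\alpha)^2U_\alpha .\tag{2.6}$$
Both sides of each identity in Theorem A belong to the form domain, so it suffices to prove equality almost everywhere.

## 3. Continuation by Taylor expansion

Put $\mathsf T_t=e^{d(\Delta_\alpha+2)t}T_t$, so that $U_\alpha=\lim\mathsf T_t(e_\alpha\chi)$. For $s>0$ define
$$\theta_s=d(\Delta_{\alpha+s\gamma}-\Delta_\alpha-2)=\sigma s\gamma(\tau_s-\alpha),\qquad \tau_s=Q-\frac{s\gamma}2-\frac4{s\gamma}.$$
Write $a=\operatorname{Re}\alpha$ and $\delta_s=\operatorname{Re}\theta_s-\frac d4(\operatorname{Im}\alpha)^2$. Then (2.4) reads
$$\|\mathsf T_tf\|_{a+s\gamma,q}\le e^{-\delta_st}\|f\|_{a+s\gamma,q}.\tag{3.1}$$
So an error of size $\lambda^se_\alpha$ decays geometrically when $\alpha<\tau_s$. The threshold $\tau_s$ increases for $s\le\sqrt{2p}$, and
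$$\tau_1=\alpha_{1,2},\qquad\tau_2=\tau_p=\alpha_{2,1}.$$

To pass $\tau_k$, we correct $e_\alpha\chi$ until it is invariant under $\mathsf T_1$ up to an error of order $s>k$. This requires moments of order $s$, so it works when $k<p$. That covers $k=1$ for all $\gamma$, and $k=2$ for $\gamma<\sqrt2$.

Write $e^{-\lambda Y-\lambda^2A}=\sum_i\lambda^iy_i$, so that $y_0=1$, $y_1=-Y$ and $y_2=\frac12Y^2-A$. Let $W=Y+A^{1/2}$. Treating $\lambda W\le1$ and $\lambda W>1$ separately, we get
$$|y_i|\le CW^i,\qquad\Big|e^{-\lambda Y-\lambda^2A}-\sum_{i\le n}\lambda^iy_i\Big|\le C(\lambda W)^{s}\quad(n\le s\le n+1).\tag{3.2}$$

**Proposition 1.** *Let $k\in\{1,2\}$ and $k<s<\min(k+1,p)$. Then $U_\alpha$ exists for real $\alpha<\alpha_{1,2}$ and extends meromorphically to the convex domain*
$$\Omega_s=\{\operatorname{Re}\alpha<0,\ |\operatorname{Im}\alpha|<1,\ \delta_s>0\},$$
*locally with values in $e^{-\beta c}\mathcal H$ for any $\beta>\sigma(Q-a)$. Its poles are at most simple and lie among $\tau_1,\dots,\tau_k$. For $s$ close to $k$ we have $\tau_k\in\Omega_s$, and*
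$$\operatorname*{Res}_{\tau_k}U_\alpha=\Big(\operatorname*{Res}_{\tau_k}I_k\Big)\Psi_{\tau_k+k\gamma}.\tag{3.3}$$
*Here $I_k$ is the meromorphic continuation of the scalar function*
$$I_k(\alpha)=\lim_{n\to\infty}e^{2dn}\,\mathbb E\big[\chi(\varphi^n)\,y_k(Y_n^\alpha,A_n^\alpha)\big],\qquad\alpha<\alpha_{1,2}.$$

*Proof.* **Step 1: truncation.** Fix $p'\in(s,p)$ and put $q=p'/s>1$. A *jet* is a function
$$u=e_\alpha\sum_{j=0}^k\lambda^ju_j(\varphi),\qquad u_0\in\mathbb C\chi,\quad u_j\in L^{p'/j}\ \ (j\ge1),$$
with rotation-invariant coefficients in the bulk. Let $\|u\|$ be the sum of the norms of its coefficients.

Insert $u$ in the formula for $\mathsf T_t$, expand $e^{-V_t^Q}$, and discard the powers of $\lambda$ above $k$. Call the result $\hat{\mathsf T}_tu$. Up to a scalar, the contribution of $u_j$ to its coefficient of order $i+j$ is
$$\mathbb E_\varphi\big[e_{\alpha+j\gamma}(B_t)\,y_i\,u_j(\varphi^t)\big].$$
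For $i=0$ this is a multiple of $O_tu_j$. For $i\ge1$ it lies in $L^{p'/(i+j)}$, by (F1) and Hölder's inequality. So $\hat{\mathsf T}_t$ is a bounded operator on the space of coefficients, holomorphic in $\alpha$.

Apply (3.2) to the $j$-th term, with $k-j$ and $s-j$ in place of $n$ and $s$. Hölder's inequality gives, locally uniformly in $\alpha$,
$$\|\mathsf T_tu-\hat{\mathsf T}_tu\|_{a+s\gamma,q}\le C_t\|u\|.\tag{3.4}$$
A jet with finite norm $\|\cdot\|_{a+s\gamma,q}$ is zero, as one sees by letting $c\to-\infty$. Hence (3.1), (3.4) and the semigroup property give $\hat{\mathsf T}_n=\hat{\mathsf T}_1^{\,n}$.

**Step 2: the invariant jet.** The operator $\hat{\mathsf T}_1$ is triangular. It preserves the coefficient $u_0$, and for $j\ge1$
$$(\hat{\mathsf T}_1u)_j=e^{-\theta_j}O_1u_j+g_j,$$
where $g_j$ depends only on $\alpha$ and $u_0,\dots,u_{j-1}$. So we obtain an invariant jet $u^\alpha$ by setting $u_0=\chi$ and
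$$u_j=\frac{\mathbb Eg_j}{1-e^{-\theta_j}}+\sum_{n\ge0}e^{-n\theta_j}\big(O_ng_j-\mathbb Eg_j\big).\tag{3.5}$$

For $\operatorname{Re}\alpha<0$ we have $\operatorname{Re}\theta_j>-d$; when $j=2$ this uses $p>2$. So the series converges locally uniformly by (2.5), wherever $g_j$ is holomorphic. For $|\operatorname{Im}\alpha|<1$ the denominator vanishes only at $\tau_j$, and its zero is simple. Since $\tau_1\ne\tau_2$, all poles are simple, and near $\tau_k$
$$u^\alpha=(\mathbb Eu_k)\,e_{\alpha+k\gamma}+\text{a holomorphic jet}.\tag{3.6}$$

For real $\alpha<\alpha_{1,2}$, all the $\theta_j$ are positive. Then $\hat{\mathsf T}_1$ has spectral radius less than $1$ on jets with $u_0=0$, so $\hat{\mathsf T}_n(e_\alpha\chi)\to u^\alpha$. Taking the mean of the $k$-th coefficient and using (2.2) gives $\mathbb Eu_k=I_k$.

**Step 3: the geometric series.** Put $r_\alpha=\mathsf T_1u^\alpha-u^\alpha$. By (3.4), $\|r_\alpha\|_{a+s\gamma,q}\le C\|u^\alpha\|$. On $\Omega_s$ consider
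$$\lim_n\mathsf T_nu^\alpha=u^\alpha+\sum_{n\ge0}\mathsf T_nr_\alpha .\tag{3.7}$$

Choose $K$ with $\sigma(Q-a)<K<\beta$. Let $\mathcal B$ be the Banach space with norm $\sup_ce^{-K|c|}\|f(c,\cdot)\|_q$. Each $T_t$ is bounded on $\mathcal B$. Since $s\gamma<2Q$, we have $\sigma|a+j\gamma-Q|<K$ for $0\le j\le s$. So each term of (3.7) is meromorphic with values in $\mathcal B$. By (3.1) the series converges locally uniformly, and near $\tau_j$ it does so after multiplication by $\alpha-\tau_j$.

For real $\alpha<\alpha_{1,2}$, (3.1) gives $\mathsf T_n(u^\alpha-e_\alpha\chi)\to0$. Also $\|\mathsf T_t(e_\alpha\chi)-e_\alpha\chi\|_{\alpha+\gamma,q}$ is bounded for $t\le1$, by (3.2) with $n=0$ and $s=1$. So $\mathsf T_t(e_\alpha\chi)$ converges to (3.7) along real times as well. Thus (3.7) is a meromorphic continuation of $U_\alpha$.

By (3.6), its residue at $\tau_k$ is $(\operatorname{Res}I_k)\lim_n\mathsf T_ne_{\tau_k+k\gamma}$. At $\alpha=\tau_k$ we have $\Delta_\alpha+2=\Delta_{\alpha+k\gamma}$. We also have $\tau_k+k\gamma<Q$, because $k^2<2p$. So (2.3) gives (3.3).

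**Step 4: the Hilbert norm.** Since $\mathsf T_nU_\alpha=U_\alpha$, it remains to show that $T_n:\mathcal B\to e^{-\beta c}\mathcal H$ is bounded for large $n$. For $1<q'<q$, Hölder's inequality gives
$$|T_nf|\le\mathbb E_\varphi\big[|f(c+B_n,\varphi^n)|^{q'}\big]^{1/q'}\ \mathbb E_\varphi\big[e^{-\lambda Y_n^Q}\big]^{1-1/q'}.$$
By hypercontractivity, the first factor has $L^4$ norm at most $Ce^{K|c|}\|f\|_{\mathcal B}$. The second factor is at most $1$. By the negative moments in (F1), its $L^4$ norm decays faster than any exponential as $c\to+\infty$. Since $\beta>K$, this proves the claim. ∎

Taking $k=1$ and $s\uparrow\min(2,p)$, the domains $\Omega_s$ cover $(-\infty,\alpha_{2,1})$ for every $\gamma$.

**Lemma 2.** *In the bulk, for $\alpha_0\in\{\alpha_{1,2},\alpha_{2,1}\}$,*
$$S_{\alpha_0}\tilde S_{\alpha_0}\Psi'_{\alpha_0}=P'(\alpha_0)^2\lim_{\alpha\uparrow\alpha_0}(\alpha-\alpha_0)U_\alpha .$$

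*Proof.* Let $T'=e^{2\Delta_\alpha+2}T_1$. Since $1-e^{-x}\le x$, the norm $\|(T'-1)(e_\alpha\varphi_2)\|_{a+\gamma,1}$ is locally bounded in $\alpha$. By (2.4), $T'$ multiplies this norm by at most $\exp(\gamma a+\frac12(\operatorname{Im}\alpha)^2)$. Summing as in Step 3, we see that $\mathcal P_\alpha(\varphi_2)$ is holomorphic near $(-\infty,0)$.

Both identities in (2.6) persist under continuation. The first gives $S_{\alpha_0}\Psi_{\alpha_0}=0$, and by symmetry $\tilde S_{\alpha_0}\Psi_{\alpha_0}=0$. Now differentiate the second at $\alpha_0$ from the left. The terms in which the derivative falls on $S_\alpha$ or $\tilde S_\alpha$ sum to
$$2\alpha_0\big(L_{-2}\tilde S_{\alpha_0}+\tilde L_{-2}S_{\alpha_0}\big)\Psi_{\alpha_0}=0 .\qquad∎$$

## 4. The constants

For $|z|\ge e^{-t}$, the covariance $\mathbb E[e^{2t}\varphi_2^tX(z)]$ equals $\frac14z^{-2}$ in the bulk and $\frac12\operatorname{Re}z^{-2}$ on the boundary. So after the Girsanov shift associated with $\prod_j:\!e^{v_jX(z_j)}\!:$, the variable $e^{2dt}\chi(\varphi^t)$ has mean
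$$\tfrac14\Big|\sum_jv_jz_j^{-2}\Big|^2\quad\text{(bulk)},\qquad\sum_jv_j\operatorname{Re}z_j^{-2}\quad\text{(boundary)}.\tag{4.1}$$
This turns $I_1$ and $I_2$ into explicit integrals, which converge absolutely for $\alpha<\alpha_{1,2}$.

### The (1,2) equations

By (4.1),
$$I_1=-\Big(\frac\gamma2\Big)^d\int_{|x|<1}m(x)|x|^{-\sigma\gamma\alpha-2d}\,dx=\frac1{\alpha-\alpha_{1,2}}\times\begin{cases}\pi\mu\gamma/2&\text{(bulk)},\\ \mu_L+\mu_R&\text{(boundary)}.\end{cases}$$
Multiply the residue by $P'(\alpha_{1,2})^d$. Proposition 1 and Lemma 2 then give (1.1) and Theorem B(1).

### The (2,1) equations for γ < √2

Here $\kappa<\frac12$. Put $\nu=-\gamma\alpha/2$, so that $\alpha_{2,1}$ corresponds to $\nu=\kappa$. Recall that $\theta_2=-d\gamma(\alpha-\alpha_{2,1})$. Set
$$\omega=\frac{\kappa\,\ell(\kappa)}{1-\kappa}=\frac{\Gamma(\kappa+1)}{\Gamma(2-\kappa)}=\frac{\Gamma(\kappa-1)}{\Gamma(-\kappa)}.$$

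**Bulk.** By (4.1),
$$I_2=\frac{\mu^2\gamma^2}8\int_{D^2}|z_1z_2|^{2\nu}|z_1-z_2|^{-4\kappa}\,\big|z_1^{-2}+z_2^{-2}\big|^2\,d^2z_1\,d^2z_2 .$$
By symmetry, restrict to $|z_2|<|z_1|$. Put $z_2=wz_1$ and integrate out $z_1$. This gives
$$I_2=\frac{\pi\mu^2\gamma^2}{2\theta_2}\sum_{j,l=\pm1}J_{jl}(\nu),\qquad J_{jl}(\nu)=\int_D|w|^{2\nu-2}w^j\bar w^l|1-w|^{-4\kappa}\,d^2w .$$
Expanding at $w=0$ shows that $J_{jl}$ is meromorphic, with poles only at integers.

The same integral over all of $\mathbb C$ is the complex beta integral [GGR]. Splitting it at $|w|=1$ and substituting $w\mapsto1/w$ outside the disc gives
$$J_{jl}(\nu)+J_{-j,-l}(2\kappa-\nu)=\pi\ell(1-2\kappa)\,\frac{\Gamma(\nu+j)\,\Gamma(2\kappa-\nu-l)}{\Gamma(1+\nu+j-2\kappa)\,\Gamma(1-\nu-l)}.$$
This holds first for $0<\nu+\frac{j+l}2<2\kappa$, and then by continuation. At $\nu=\kappa$ the right side is $\pi\ell(1-2\kappa)\omega^2$ for all four choices of $j,l$. Hence $\sum J_{jl}(\kappa)=2\pi\ell(1-2\kappa)\omega^2$, and
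$$\operatorname*{Res}_{\alpha_{2,1}}I_2=-\tfrac\gamma2(\pi\mu\omega)^2\ell(1-2\kappa).$$
Multiplying by $P'(\alpha_{2,1})^2=(1-\kappa)^2$ gives (1.2) for $\gamma<\sqrt2$.

**Boundary.** Use the same scaling for $\frac12Y^2$, and polar coordinates for $A$. This gives
$$I_2=\frac\gamma{\theta_2}\Big[\tfrac12(\mu_L^2+\mu_R^2)J_-(\nu)+\mu_L\mu_RJ_+(\nu)-\mu J_0\Big],$$
where
$$J_\pm(\nu)=\int_0^1(w^\nu+w^{\nu-2})(1\pm w)^{-2\kappa}dw,\qquad J_0=\int_0^\pi(2\sin\vartheta)^{-2\kappa}\cos2\vartheta\,d\vartheta .$$
Put $\omega'=\omega\,\Gamma(1-2\kappa)$. Euler's beta integral $\mathrm B$, continued in $\nu$, gives
$$\begin{aligned}J_-(\kappa)&=\mathrm B(\kappa+1,1-2\kappa)+\mathrm B(\kappa-1,1-2\kappa)=2\omega',\\ J_+(\kappa)&=\mathrm B(\kappa+1,\kappa-1)=-2\omega'\cos\pi\kappa,\\ J_0&=-\frac{\pi\,\Gamma(1-2\kappa)}{\Gamma(2-\kappa)\Gamma(-\kappa)}=\omega'\sin\pi\kappa .\end{aligned}$$
For the second line, split $\int_0^\infty w^\nu(1+w)^{-2\kappa}dw$ at $1$ and invert, as in the bulk. Therefore
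$$\operatorname*{Res}_{\alpha_{2,1}}I_2=-\omega'\big(\mu_L^2-2\mu_L\mu_R\cos\pi\kappa+\mu_R^2-\mu\sin\pi\kappa\big).$$
Multiplying by $P'(\alpha_{2,1})=-(1-\kappa)$ gives Theorem B(2).

## 5. The range γ > √2

Now $1<p<2$, so $Y$ has no second moment. Its heavy tail produces a term of order $\lambda^p$ in the expansion. Since $\tau_p=\alpha_{2,1}$, this term produces the pole.

Let $\alpha_0=\alpha_{2,1}$ and take $k=1$. Letting $s\uparrow p$ shows that (3.7) represents $U_\alpha$ for all real $\alpha\in(\alpha_{1,2},\alpha_0)$. The jet $u^\alpha$ is regular at $\alpha_0$. Put $\alpha^*=\alpha+p\gamma$, which increases to $\alpha_{2,-1}<Q$ as $\alpha\uparrow\alpha_0$.

Write $Y,A,V,\Lambda$ for $Y_1^Q,A_1^Q,V_1^Q,\Lambda_1$, and set $w_\alpha=e^{2d}e_\alpha(B_1)/\mathbb Ee_\alpha(B_1)$. Let $\eta(x)=e^{-x}-1+x$, which is nonnegative and increasing on $[0,\infty)$. Writing out $r_\alpha=(\mathsf T_1-\hat{\mathsf T}_1)u^\alpha$ gives $r_\alpha=e_{\alpha^*}(\rho_1+\rho_2+\rho_3)$, where
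$$\begin{aligned}\rho_1&=\lambda^{-p}\,\mathbb E_\varphi\big[w_\alpha\chi(\varphi^1)\,\eta(\lambda Y)\big],\\ \rho_2&=\lambda^{1-p}\,\mathbb E_\varphi\big[w_\alpha e^{\sigma\gamma B_1}u_1(\varphi^1)(e^{-V}-1)\big],\\ \rho_3&=\lambda^{-p}\,\mathbb E_\varphi\big[w_\alpha\chi(\varphi^1)\,e^{-\lambda Y}(e^{-\lambda^2A}-1)\big].\end{aligned}$$
In the bulk, $\rho_3=0$.

We use the tail theorem of Rhodes–Vargas [RV19] and Wong [W, Theorem 1.1 and Corollary 1.3], in the following form.

**(F4) Tails.** Let $Z$ be a centred Gaussian field on a ball of $\mathbb R^d$ with covariance $-\log|x-y|-f(x,y)$. Assume that $f$ is the covariance of a Gaussian field continuous on the closed ball, possibly zero. Let $\psi\ge0$ be continuous on the closed ball, let $E$ be an open subset, and put $\mathcal M=\int_E\psi:\!e^{\sqrt{2d/p}\,Z}\!:dx$. Then
$$\lim_{t\to\infty}t^p\,\mathbb P(\mathcal M>t)=C_d\int_E\psi^p\,e^{-d(p-1)f(x,x)}\,dx,$$
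where $C_d>0$ depends only on $d$ and $p$, and $C_2=(\pi\ell(\kappa))^p/(\pi\Gamma(p))$.

We have $\mathbb E\eta(\lambda\mathcal M)=\int_0^\infty(1-e^{-x})\,\mathbb P(\mathcal M>x/\lambda)\,dx$. By dominated convergence, $\lambda^{-p}\mathbb E\eta(\lambda\mathcal M)$ therefore tends to the same expression as $\lambda\to0$, with $C_d$ replaced by $\hat C_d=-\Gamma(1-p)C_d>0$.

**Lemma 3.** *The function $\rho_1+\rho_2$ is bounded in $L^1(\mathbb P)$, uniformly in $c$ and in $\alpha$ near $\alpha_0$. As $(\alpha,c)\to(\alpha_0,-\infty)$ it converges in $L^1$ to a function $g$ with*
$$\mathbb Eg=\frac{8\pi}{\gamma^2}\hat C_2\,\mu^p\ \ \text{(bulk)},\qquad\mathbb Eg=\frac2\gamma\hat C_1(\mu_L^p+\mu_R^p)\ \ \text{(boundary)}.$$

*Proof.* Write $X=X_D+h$, where $h=\mathbb E_\varphi X$ is the harmonic extension of $\varphi$ and $X_D$ is independent of $\varphi$. On $\Lambda$ we have $\mathbb Eh(x)^2=-\sigma^{-1}\log(1-|x|^2)$. Put $m_Q=m|x|^{-\sigma\gamma Q}$ and $v=p\sigma\gamma$.

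**The term $\rho_1$.** Let $\xi$ be a real linear combination of $B_1$, $\operatorname{Re}\varphi^1_2$ and $\operatorname{Im}\varphi_2^1$. Put $F_\lambda=\lambda^{-p}\mathbb E_\varphi[e^\xi\eta(\lambda Y)]\ge0$. Girsanov's theorem and (F4) for $Z=\sqrt\sigma X$ give
$$\mathbb EF_\lambda\longrightarrow\hat C_d\,\mathbb E[e^\xi]\int_\Lambda m_Q^p\,e^{v\mathbb E[\xi X(x)]}\,dx\qquad(\lambda\to0).\tag{5.1}$$

Next fix $\varphi$. Apply the same argument to $Z=\sqrt\sigma X_D$ on $\Lambda\cap\{|x|<R\}$, and let $R\uparrow1$. Since $\eta$ is increasing,
$$\liminf_{\lambda\to0}F_\lambda\ge F:=\hat C_d\,\mathbb E_\varphi[e^\xi]\int_\Lambda m_Q^p\,e^{v\mathbb E[\xi X_D(x)]}:\!e^{vh(x)}\!:dx .$$
Here we used $(:\!e^{\sigma\gamma h}\!:)^p\,e^{-d(p-1)\sigma\mathbb Eh^2}=\ :\!e^{vh}\!:$. The mean of $F$ is exactly the limit in (5.1). Dominated convergence gives $\mathbb E(F-F_\lambda)_+\to0$, and hence $F_\lambda\to F$ in $L^1$.

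The weight $w_\alpha\chi(\varphi^1)$ is an exponential times a polynomial. Replace its monomials by difference quotients of exponentials. This gives a fixed finite sum $\bar w$ of exponentials $e^\xi$ with the following property. For each $\varepsilon>0$, some linear combination $w'$ of exponentials satisfies $|w_\alpha\chi(\varphi^1)-w'|\le\varepsilon\bar w$ for all $\alpha$ close enough to $\alpha_0$.

It follows that $\rho_1$ converges in $L^1$, and that (5.1) extends to this weight. By (4.1), the limit has mean
$$\hat C_d\int_\Lambda m^p\,|x|^{-v\alpha_0}\,(2/\gamma)^d\,|x|^{-2d}\,dx .$$
Since $-v\alpha_0=d$, this is the stated value. For $\lambda$ bounded away from $0$, boundedness follows from $\eta(x)\le x$.

**The term $\rho_2$.** By (3.5), $u_1$ is the image of $g_1=-\mathbb E_\varphi[w_\alpha\chi(\varphi^1)Y]$ under an operator that is bounded on $L^q$ for every $1<q<\infty$. By Girsanov's theorem,
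$$g_1=\int_\Lambda\pi_x:\!e^{\sigma\gamma h(x)}\!:dx,$$
where $\pi_x$ is a polynomial of degree at most two in $\varphi_2,\bar\varphi_2$ with bounded coefficients. Moreover,
$$\|:\!e^{\sigma\gamma h(x)}\!:\|_q=(1-|x|^2)^{-d(q-1)/p},$$
and $d(p-1)/p<1$ because $p<2$. Minkowski's and Hölder's inequalities therefore give $u_1\in L^q$ for some $q>p$, uniformly for $\alpha$ near $\alpha_0$.

Now use $1-e^{-V}\le C(\lambda W_1)^{s-1}$. Hölder's inequality gives $\|\rho_2\|_1\le C\lambda^{s-p}$ whenever $1\le s\le2$ and $1/q+(s-1)/p<1$. Taking $s=p$ proves boundedness. Taking $s$ slightly larger shows that $\rho_2\to0$. ∎

**Lemma 4.** *On the boundary, $\|\rho_3\|_1\le C_\gamma\,\mu^{p/2}$, uniformly in $c$ and in $\alpha$ near $\alpha_0$.*

*Proof.* Bound $|w_\alpha\chi|$ by a sum of exponentials. Their Girsanov shifts are bounded functions, so it suffices to prove
$$\mathbb E[1\wedge xM(D)]\le Cx^{p/2}\qquad(x>0).$$

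Let $E=[0,\frac12]\times[\frac1{2e},\frac12]$. Cover $D\cap\{\operatorname{Im}z\le\frac12\}$ using, for each $n\ge0$, $O(e^n)$ horizontal translates of $e^{-n}E$. By scaling of the covariance, the mass inside $D$ of each such translate is stochastically dominated by $e^{\gamma(N_n-Qn)}M(E)$. Here $N_n\sim\mathcal N(0,2n)$ is independent of $M(E)$.

Both $M(E)$ and the mass of $D\cap\{\operatorname{Im}z>\frac12\}$ have finite mean. Subadditivity and Jensen's inequality give
$$\mathbb E[1\wedge xM(D)]\le C\sum_{n\ge0}e^n\,\mathbb E\big[1\wedge xe^{\gamma(N_n-Qn)}\big]=Cx^{p/2}\sum_{n\ge0}\mathbb E\,\zeta\Big(\log x+\gamma N_n+\big(2-\tfrac{\gamma^2}2\big)n\Big).$$
The equality comes from tilting by $e^{2N_n/\gamma}$, with $\zeta(y)=e^{-py/2}(1\wedge e^y)$. This function is bounded and integrable. The last sum is bounded in $x$, because a Gaussian random walk with nonzero drift has a bounded Green density. ∎

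### Summing the series

By (2.2), for any function $\rho$,
$$\mathsf T_n(e_{\alpha^*}\rho)=e^{-n\theta_p}\,e_{\alpha^*}\,\mathbb E_\varphi\big[\rho(c+B_n+(\alpha^*-Q)n,\varphi^n)\,e^{-V_n^{\alpha^*}}\big].$$
Fix $c$ and take $\rho=\rho_1+\rho_2$. The conditional expectation is bounded in $L^1$. As $n\to\infty$ and $\alpha\uparrow\alpha_0$ jointly, it converges in $L^1$ to $(\mathbb Eg)\,\mathbb E_\varphi[\exp(-V_\infty^{\alpha_{2,-1}})]$, for three reasons:

1. The first argument of $\rho$ tends to $-\infty$ in probability and is independent of $\varphi^n$. By Lemma 3 we may replace $\rho$ by $g$. By density we may then assume that $g$ is bounded.
2. By monotone convergence we may replace $V_n^{\alpha^*}$ by $V_N^{\alpha_{2,-1}}$ for a large fixed $N$, with arbitrarily small error.
3. The Markov property then replaces $g(\varphi^n)$ by $O_{n-N}g(\varphi^N)$, which tends to $\mathbb Eg$.

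Now $\theta_p=\frac{2d}\gamma(\alpha_0-\alpha)\downarrow0$, so $\theta_p\sum_ne^{-n\theta_p}\to1$. Multiplying (3.7) by $\theta_p$ gives, for every $c$,
$$\limsup_{\alpha\uparrow\alpha_0}\big\|\theta_pU_\alpha(c,\cdot)-(\mathbb Eg)\,\Psi_{\alpha_{2,-1}}(c,\cdot)\big\|_1\le e_{\alpha_{2,-1}}(c)\,\sup\|\rho_3\|_1 .\tag{5.2}$$

### End of the proof of Theorem A

In the bulk, $\rho_3=0$ and $\hat C_2=-(\pi\ell(\kappa))^p/(\pi\ell(p))$. So (5.2) gives
$$\lim_{\alpha\uparrow\alpha_0}(\alpha-\alpha_0)U_\alpha=-\frac\gamma4(\mathbb Eg)\Psi_{\alpha_{2,-1}}=\frac2\gamma\,\frac{(\pi\mu\ell(\kappa))^p}{\ell(p)}\,\Psi_{\alpha_{2,-1}}.$$
By Lemma 2, the left side of (1.2) equals (1.3). It is nonzero because $\Psi_{\alpha_{2,-1}}>0$.

For the right side, use the reflection formula [BGKRV, Theorem 1.2(4)]. It applies because $0<\alpha_{-2,1}-Q<\gamma/2$, and it reads
$$\Psi_{\alpha_{-2,1}}=-(\pi\mu\ell(\kappa))^{p-2}\,\frac{\Gamma(2\kappa-1)\,\Gamma(2-p)}{\Gamma(1-2\kappa)\,\Gamma(p-2)}\,\Psi_{\alpha_{2,-1}}.$$
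The recurrence $\Gamma(x+1)=x\Gamma(x)$ gives
$$\ell(1-2\kappa)\,\frac{\Gamma(2\kappa-1)\,\Gamma(2-p)}{\Gamma(1-2\kappa)\,\Gamma(p-2)}=\frac{p(p-1)^2}{\ell(p)}.$$
Since $\frac{\gamma^5}{32}\,p(p-1)^2=\frac2\gamma(1-\kappa)^2$, the right side of (1.2) also equals (1.3). ∎

### Proof of Theorem B(3)

Suppose that $\mu/(\mu_L^2+\mu_R^2)$ is small enough. Then Lemmas 3 and 4 give $\sup\|\rho_3\|_1<\mathbb Eg$. By (2.3), $\|\Psi_{\alpha_{2,-1}}(c,\cdot)\|_1/e_{\alpha_{2,-1}}(c)\to1$ as $c\to-\infty$.

Since $P(\alpha)/\theta_p$ has a nonzero limit, (5.2) gives
$$\liminf_{\alpha\uparrow\alpha_0}\|\Phi(\alpha)(c,\cdot)\|_1>0$$
for all sufficiently negative $c$. By Fatou's lemma, $\Phi(\alpha)$ does not tend to $0$ in $e^{-\beta c}\mathcal H$. ∎

## References

- [A] M. Ang, *Liouville conformal field theory and the quantum zipper*, 2023.
- [AR] K. Aleshkin, G. Remy, *Probabilistic derivation of higher equations of motion in Liouville CFT*, manuscript, 2022.
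- [BB] A. Belavin, V. Belavin, *Higher equations of motion in boundary Liouville field theory*, arXiv:0911.4597.
- [BGKRV] G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, *The Virasoro structure and the scattering matrix for Liouville conformal field theory*, arXiv:2204.02745.
- [BW] G. Baverez, B. Wu, *Higher equations of motion at level 2 in Liouville CFT*, arXiv:2312.13900.
- [BW2] G. Baverez, B. Wu, *Irreducible Virasoro representations in Liouville conformal field theory*, arXiv:2312.07344.
- [C] B. Cerclé, *Higher equations of motion for boundary Liouville conformal field theory from the Ward identities*, arXiv:2401.13271.
- [DKRV] F. David, A. Kupiainen, R. Rhodes, V. Vargas, *Liouville quantum gravity on the Riemann sphere*, Comm. Math. Phys. 342 (2016).
- [GGR] I. Gelfand, M. Graev, V. Retakh, *Hypergeometric functions over an arbitrary field*, Russian Math. Surveys 59 (2004).
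- [GKRV] C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, *Conformal bootstrap in Liouville theory*, Acta Math. 233 (2024).
- [H] Y. Huang, *Moment bounds for Gaussian multiplicative chaos with higher-dimensional singularities*, arXiv:2302.06097.
- [HRV] Y. Huang, R. Rhodes, V. Vargas, *Liouville quantum gravity on the unit disk*, arXiv:1502.04343.
- [L] M. Lashkevich, *Resonances in sinh- and sine-Gordon models and higher equations of motion in Liouville theory*, arXiv:1111.2547.
- [N] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).
- [RV14] R. Rhodes, V. Vargas, *Gaussian multiplicative chaos and applications: a review*, Probab. Surv. 11 (2014).
- [RV19] R. Rhodes, V. Vargas, *The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient*, Ann. Probab. 47 (2019).
- [W] M. D. Wong, *Universal tail profile of Gaussian multiplicative chaos*, Probab. Theory Related Fields 177 (2020); numbering as in arXiv:1902.04054.
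- [Z] Al. Zamolodchikov, *Higher equations of motion in Liouville field theory*, arXiv:hep-th/0312279.
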